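\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\RCD}{\operatorname{RCD}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title[]{Fractional porous medium equation on manifolds with nonnegative Ricci curvature: large-time asymptotics and the geometry at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-time behavior of nonnegative finite-mass solutions of the fractional porous medium equation, for $m>1$ and $0<s<1$, on every complete noncompact manifold with nonnegative Ricci curvature. All solutions of a given mass approach one fundamental solution, which obeys two-sided bounds of Li--Yau type. For decaying data the convergence is uniform in relative error, at an explicit rate governed by the volume growth. The limit profiles are exactly the fundamental solutions of the tangent cones at infinity, and a single solution may have profiles of different dimensions. We also prove nonlinear versions of two classical heat kernel theorems. As in the theorem of Cheeger and Yau, the fundamental solution lies above the Euclidean Barenblatt solution. As in the theorem of P.~Li, it is asymptotic to a Euclidean Barenblatt solution when the volume growth is maximal, and in relative error this happens only in that case.
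\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a connected, complete, noncompact Riemannian manifold of dimension $n\ge1$ with $\Ric\ge0$. This paper describes the behavior as $t\to\infty$ of the nonnegative solutions with finite mass of the \textit{Fractional Porous Medium Equation} (FPME)
\begin{equation}\label{maineq}
\begin{cases}
\partial_tu+(-\Delta)^s(u^m)=0, & (t,x)\in(0,\infty)\times M,\\
u(0,x)=u_0(x), & x\in M,
\end{cases}
\end{equation}
with $m>1$ and $0<s<1$.

For the heat equation on such manifolds the answer is classical. The heat kernel $p_t$ satisfies the two-sided bounds of Li--Yau \cite{LY}, and it lies above the Euclidean kernel by Cheeger--Yau \cite{CY}. P.~Li \cite{Li} proved that $(4\pi t)^{n/2}p_t(x,y)\to1/\nu$ when the asymptotic volume ratio $\nu$ is positive, and sharp pointwise versions are given in \cite{LTW}. In general the rescaled kernel follows the tangent cones at infinity \cite{Ding,AHT} and need not converge \cite{Xu}. Integrable solutions approach a multiple of the kernel; see \cite{GPZ}, and \cite{V18,Pa} for the fractional heat equation.

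The FPME in $\R^n$ was introduced by de Pablo, Quir\'os, Rodr\'iguez and V\'azquez; see \cite{DPQRV}. V\'azquez \cite{V14} constructed its self-similar Barenblatt solutions and proved, by a scaling argument, that they attract all solutions with finite mass. On a manifold there is no scaling group, and for $m>1$ there is no superposition principle either. The results we know for nonlinear diffusion under $\Ric\ge0$ estimate the size of solutions without identifying their limit; see \cite{GMP,GSS} for $s=1$. For \eqref{maineq}, von Criegern, Grillo and Monticelli \cite{vCGM} recently proved existence and upper bounds on $s$-nonparabolic manifolds. Their bounds are global under noncollapsing and uniform volume-growth assumptions, and they test them against Barenblatt solutions on $\R^k\times N$ with $N$ compact. Their paper is our starting point.

In this article we find the asymptotics themselves, assuming only $\Ric\ge0$. Theorems~\ref{thm:fund} and~\ref{thm:attr} produce a fundamental solution and show that it attracts every solution of the same mass, with explicit rates in relative error. Theorem~\ref{thm:cones} identifies all limit profiles in terms of the tangent cones at infinity. Theorems~\ref{thm:CY} and~\ref{thm:Li} are the nonlinear counterparts of the theorems of Cheeger--Yau and of Li. In particular, every solution of unit mass satisfies
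\[
\lim_{t\to\infty}t^{\frac{n}{n(m-1)+2s}}\,u(t,x)=c_{n,s,m}\,\nu^{-\frac{2s}{n(m-1)+2s}}\in(0,+\infty].
\]
We treat neither $s=1$ nor data of infinite mass.

The main step is to compare two arbitrary solutions $u,v$, neither of which is explicit. By convexity, the potential of $u-v$ is a subsolution of the equation linearized at $v$, while $\int_t^{t+1}v^m\,d\tau$ is a supersolution. We trade the initial potential for multiples of this supersolution, one dyadic scale at a time, and then pass from potentials to pointwise bounds. All constants are independent of the manifold, which allows us to take Gromov--Hausdorff limits.

Several ingredients have a history. The potential equation goes back to Pierre \cite{Pi} and, for \eqref{maineq}, to \cite{V14}. Kim and McCann \cite{KM} used the comparison of potentials to obtain convergence rates for Euclidean fast diffusion; see also \cite{BS} for the role of tail conditions in relative error convergence. Smoothing by time monotonicity is an idea of Bonforte and V\'azquez \cite{BV}. Our H\"older estimate adapts the barrier method of Silvestre \cite{Si}, and we freeze coefficients in Duhamel's formula as in \cite{VDQR}.

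Section~\ref{S2} fixes the setting, and Section~\ref{S3} states the results and discusses their optimality. Section~\ref{S4} proves two-sided bounds, and Section~\ref{S5} studies regularity and tails. Sections~\ref{S6} and~\ref{S7} compare two solutions, first through potentials and then pointwise. The main results are proved in Section~\ref{S8}. Two technical proofs are deferred to Appendix~\ref{app}.

\section{Preliminaries and Assumptions}\label{S2}

\noindent\textbf{Notation.} We put $\sigma=2s$ and $L=(-\Delta)^s$. A point $o$ is fixed, and $|x|=d(x,o)$. We write $V(x,r)=\mu(B_r(x))$ and $V(r)=V(o,r)$, and $|\nabla f|$ is the local Lipschitz constant of $f$. Constants in $\lesssim$ and $\asymp$ depend only on $N,s,m$ and on the constant $A$ bounding the data, when there is one. Any further dependence is shown by a subscript.

\subsection{Geometric Setting}
Limits of rescaled manifolds need not be smooth. We therefore work on a noncompact $\RCD(0,N)$ space $(X,d,\mu)$ with full support and $1\le N<\infty$. The manifold $M$ with its Riemannian measure is such a space, with $N=n$. Besides the usual calculus rules for $\Delta$, we use only the following facts.
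\begin{itemize}
\item[(G1)] $X$ is proper and geodesic, and $V(x,r)/r^N$ is nonincreasing in $r$ \cite{St}.
\item[(G2)] The heat semigroup is conservative and does not increase Lipschitz constants \cite{AGS}. With $d=d(x,y)$, its kernel satisfies \cite{JLZ,Da}
\[
\frac{e^{-d^2/3\tau}}{V(x,\sqrt\tau)}\lesssim p_\tau(x,y),\qquad
p_\tau+\sqrt\tau\,|\nabla p_\tau|+\tau|\Delta p_\tau|\lesssim\frac{e^{-d^2/5\tau}}{V(x,\sqrt\tau)}.
\]
\item[(G3)] Every ball $B_r(x)$ has a \emph{cutoff} $\chi$: it takes values in $[0,1]$, equals $1$ on $B_r(x)$, vanishes outside $B_{2r}(x)$, and satisfies $r|\nabla\chi|+r^2|\Delta\chi|\lesssim1$ \cite[Lemma~3.1]{MN}.
\item[(G4)] The class of such pointed spaces with $V(1)=1$ is compact for pointed measured Gromov--Hausdorff (pmGH) convergence \cite{GMS}. Along a convergent sequence, $p^j_\tau(x_j,y_j)\to p_\tau(x,y)$ whenever $x_j\to x$ and $y_j\to y$ \cite[Theorem~3.3]{AHT}.
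\end{itemize}
A \emph{tangent cone at infinity} of $X$ is a pmGH limit of $(X,d/r_j,\mu/V(r_j),o)$ with $r_j\to\infty$.

If $d(x,y)=R>r$, then $B_r(x)\subset B_{R+r}(y)\setminus B_{R-r}(y)$. Applying (G1) at $y$ gives the lower bound in
\begin{equation}\label{vol}
R/r\lesssim V(x,R)/V(x,r)\le(R/r)^N,\qquad 0<r\le R.
\end{equation}

The time needed by a unit mass to spread over $B_r(x)$ will turn out to be comparable to
\[
T_x(r):=r^\sigma V(x,r)^{m-1}.
\]
Let $\rho_x$ be the inverse function of $T_x$. Set $T=T_o$, $\rho=\rho_o$ and $\beta=1/(N(m-1)+\sigma)$. From \eqref{vol} we get, for $\tau\le t$,
\begin{equation}\label{rho}
\Big(\frac t\tau\Big)^{\beta}\le\frac{\rho_x(t)}{\rho_x(\tau)}\le\Big(\frac t\tau\Big)^{1/\sigma},\qquad
\frac{\rho_x(t)}{\rho_x(\tau)}\lesssim\Big(\frac t\tau\Big)^{1/(\sigma+m-1)},
\end{equation}
and therefore
\begin{equation}\label{rhoint}
\int_0^t\rho(\tau)^{\sigma}\,\frac{d\tau}\tau\lesssim\rho(t)^\sigma,\qquad
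\int_0^t\rho(\tau)^{-\sigma}d\tau\lesssim t\,\rho(t)^{-\sigma}.
\end{equation}
If $\lambda\ge1$, $r=\rho_x(\lambda t)$ and $d(x,y)\le Kr$, then $T_y(r)\gtrsim_K\lambda t$. Hence
\begin{equation}\label{rhoy}
\rho_y(t)\lesssim_K\lambda^{-\beta}r.
\end{equation}
In particular, $\rho_y(t)\lesssim\rho_x(t)+d(x,y)$ for all $x,y$.

Finally, we set
\[
E(x,r):=\frac1{r^\sigma V(x,r)},\qquad H_r(x):=\frac{r^\sigma}{(r+|x|)^\sigma\,V(r+|x|)}.
\]
Summing over dyadic annuli gives $\int H_r\,d\mu\asymp1$ and $\int_{\{|x|>Kr\}}H_r\,d\mu\lesssim K^{-\sigma}$. Also, $r^{-\sigma}H_r$ is nonincreasing in $r$, and $H_r(y)\asymp H_r(x)$ if $d(x,y)\lesssim r$ or $d(x,y)\le(r+|x|)/2$.

\subsection{The Fractional Laplacian and Its Kernels}
With $c_s=s/\Gamma(1-s)$ we have $Lf=c_s\int_0^\infty(f-e^{\tau\Delta}f)\,\tau^{-1-s}d\tau$. Splitting at $\tau=r^2$ gives
\begin{equation}\label{Lbound}
\|Lf\|_\infty\lesssim r^{-\sigma}\big(\|f\|_\infty+r^2\|\Delta f\|_\infty\big).
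\end{equation}
The jump kernel and the Dirichlet form of $L$ are
\[
J(x,y)=c_s\int_0^\infty p_\tau(x,y)\,\frac{d\tau}{\tau^{1+s}},\qquad
\E(f,g)=\frac12\iint(f(x)-f(y))(g(x)-g(y))\,J\,d\mu\,d\mu .
\]
Let $q_h$ be the kernel of $P_h=e^{-hL}$, and let $k_h=-\partial_hq_h$ be the kernel of $LP_h$. As a smooth substitute for $H_r$ we use
\[
Q_r(x):=s\,r^\sigma\int_{r^2}^\infty p_\tau(o,x)\,\frac{d\tau}{\tau^{1+s}}.
\]

\begin{lem}\label{lem:ker}
Let $d=d(x,y)$ and $D=h^{1/\sigma}+d$.
\begin{enumerate}
\item[(i)] $J(x,y)\asymp E(x,d)$ and $|\nabla J|\lesssim J/d$.
\item[(ii)] $q_h+h|k_h|+D\,(|\nabla q_h|+h|\nabla k_h|)\lesssim hE(x,D)$. In particular, $\int|k_h(x,y)|\,d\mu(y)\lesssim1/h$.
\item[(iii)] $Q_r\asymp H_r$, $|r\partial_rQ_r|\lesssim Q_r$ and $|LQ_r^m|\lesssim Q_r/T(r)$. There is $K_0=K_0(N,s)$ such that $r\partial_rQ_r\ge sQ_r$ for $|x|\ge K_0r$.
\end{enumerate}
\end{lem}

\subsection{Solutions}
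By a \emph{solution} we mean the mild solution of Crandall and Pierre \cite{CP}. It is defined first for $0\le u_0\in L^1\cap L^\infty$, and then for $0\le u_0\in L^1$ by monotone approximation. On $s$-nonparabolic manifolds these are the weak dual solutions of \cite{vCGM}.

\begin{prop}\label{prop:sol}
Let $u,v$ be solutions with nonnegative data in $L^1\cap L^\infty$.
\begin{enumerate}
\item[(i)] Mass is conserved, and $\|u(t)\|_\infty$ and $\|(u(t)-v(t))_+\|_1$ are nonincreasing. The function $t^{1/(m-1)}u$ is nondecreasing in $t$.
\item[(ii)] $u$ is the only nonnegative function in $L^\infty_{\rm loc}([0,\infty);L^1\cap L^\infty)$ such that
\begin{equation}\label{inteq}
u(t)+L\int_0^tu^m\,d\tau=u_0\qquad\text{in }L^2,\text{ for all }t>0.
\end{equation}
\item[(iii)] $u\in W^{1,1}_{\rm loc}((0,\infty);L^1)$. For a.e.\ $t$, the function $u^m(t)$ has finite energy and lies in the $L^1$-domain of $L$, with $Lu^m=-u_t\le u/((m-1)t)$.
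\end{enumerate}
\end{prop}

If $u$ is a solution, so is $\mm\,u(\mm^{m-1}t)$. It is therefore enough to consider unit mass. Moreover,
\begin{equation}\label{scaling}
V(R)\,u(T(R)t,x)\quad\text{is a solution on}\quad(X,d/R,\mu/V(R)),
\end{equation}
with the same mass as $u$.

\section{Statements of the Main Results}\label{S3}

The first three theorems hold on every noncompact $\RCD(0,N)$ space, and in particular on $M$.

\begin{thm}[Fundamental Solution]\label{thm:fund}
There is exactly one function $\B=\B^X$ on $(0,\infty)\times X$ such that $\B(\tau+\cdot)$ is a solution of unit mass for every $\tau>0$ and $\B(t,x)/H_{\rho(t)}(x)$ is bounded. It is continuous, and there is $C=C(N,s,m)$ such that
\begin{equation}\label{LiYau}
C^{-1}H_{\rho(t)}(x)\le\B(t,x)\le CH_{\rho(t)}(x)\qquad\text{for all }t>0,\ x\in X.
\end{equation}
In particular, $\B(t)\to\delta_o$ as $t\to0$. Uniformly in $t>0$,
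\begin{equation}\label{taillaw}
\B(t,x)=(1+o(1))\,J(o,x)\int_0^t\!\int_X\B^m\,d\mu\,d\tau\qquad\text{as }|x|/\rho(t)\to\infty.
\end{equation}
\end{thm}

To state the rates we set, for $r\ge1$ and $R>0$,
\[
\eta_s(r):=\begin{cases}r^{-2s},&s<1/2,\\ r^{-1}\log(er),&s=1/2,\\ r^{-1},&s>1/2,\end{cases}
\qquad
\eps_R(t):=\frac1t\int_0^t\min\Big\{1,\frac R{\rho(\tau)}\Big\}d\tau.
\]

\begin{thm}[Convergence to the Fundamental Solution]\label{thm:attr}
Let $u$ be the solution with datum $u_0\ge0$, where $\int u_0\,d\mu=1$.
\begin{enumerate}
\item[(i)] For every $K>0$,
\[
\lim_{t\to\infty}\Big(\|u(t)-\B(t)\|_1+\sup_{|x|\le K\rho(t)}\Big|\frac{u(t,x)}{\B(t,x)}-1\Big|\Big)=0.
\]
\item[(ii)] If $u_0\le AH_R$, then for $t\ge T(R)$
\[
\sup_{x\in X}\Big|\frac{u(t,x)}{\B(t,x)}-1\Big|\le C\,\eta_s\Big(\frac{\rho(t)}R\Big).
\]
\item[(iii)] If moreover $u_0$ vanishes outside $B_R(o)$, the right-hand side can be replaced by $C\eps_R(t)$. When $2s+m>2$, one has $\eps_R(t)\le CR/\rho(t)$.
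\end{enumerate}
The constant $C$ depends only on $N,s,m,A$.
\end{thm}

\begin{thm}[Asymptotic Profiles]\label{thm:cones}
If noncompact pointed $\RCD(0,N)$ spaces $X_j$ converge to $X_\infty$ in the pmGH sense, then $\B^{X_j}\to\B^{X_\infty}$ locally uniformly for $t>0$.

Consequently, let $u$ be any solution of unit mass on $X$, and let $X_\infty$ be the tangent cone at infinity along a sequence $r_j\to\infty$. Then
\[
V(r_j)\,u(T(r_j)t,x_j)\longrightarrow\B^{X_\infty}(t,x)\qquad\text{whenever }t>0\text{ and }x_j\to x\in X_\infty.
\]
\end{thm}

By (G4), every sequence $r_j\to\infty$ has a subsequence along which a tangent cone exists. The theorem therefore describes all limit profiles of all solutions.

Now let $X=M$ and $N=n$. Let $\mathsf B_\mm(t,r)$ be the Barenblatt solution of mass $\mm$ in $\R^n$, written as a function of the radius. By \cite[Theorem~1.1]{V14} it is the unique fundamental solution in $\R^n$, and it is self-similar and nonincreasing in $r$. Thus $\mathsf B_1=\B^{\R^n}$, and $\mathsf B_\mm(t,0)=\mm^{\sigma\beta}t^{-n\beta}\mathsf B_1(1,0)$. With $\omega_n$ the volume of the Euclidean unit ball, the asymptotic volume ratio is $\nu=\lim_{r\to\infty}V(r)/(\omega_nr^n)$.

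\begin{thm}[Comparison with Euclidean Space]\label{thm:CY}
For all $t>0$ and $x\in M$ one has $\B(t,x)\ge\mathsf B_1(t,|x|)$. If equality holds for some $t$ and all $x$, then $M$ is isometric to $\R^n$.
\end{thm}

\begin{thm}[Maximal Volume Growth]\label{thm:Li}
Let $u$ be a solution of unit mass on $M$.
\begin{enumerate}
\item[(i)] Suppose $\nu>0$, and let $b(t,x)=\mathsf B_{1/\nu}(t,|x|)$. The volume deficit $\mathcal D(t):=\int_Mb(t)\,d\mu-1$ tends to $0$ monotonically, and
\begin{equation}\label{deficit}
\mathcal D(t)\le\|\B(t)-b(t)\|_1\le2\mathcal D(\tau)+C\eta_s\big((t/\tau)^\beta\big)\qquad\text{for }0<\tau\le t/2,
\end{equation}
with $C=C(n,s,m,\nu)$. Hence $\|u(t)-b(t)\|_1\to0$.
\item[(ii)] Suppose $u_0\le AH_R$ for some $A,R$, and let $\mm>0$. Then
\[
\lim_{t\to\infty}\ \sup_{x\in M}\Big|\frac{u(t,x)}{\mathsf B_\mm(t,|x|)}-1\Big|=0\quad\text{if and only if}\quad\nu>0\text{ and }\mm=1/\nu.
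\]
\item[(iii)] For every $x\in M$ one has $t^{n\beta}u(t,x)\to\nu^{-\sigma\beta}\,\mathsf B_1(1,0)$. The limit is $+\infty$ if $\nu=0$.
\end{enumerate}
\end{thm}

\subsection{Optimality}
When $2s+m>2$, and in particular when $s\ge1/2$, the rate in Theorem~\ref{thm:attr}(iii) is attained on every manifold with a Euclidean factor. We make no sharpness claim for the remaining rates.

\begin{prop}
Let $M=\R\times M'$ and $o=(0,o')$. Let $u_0\ge0$ be bounded, compactly supported, of unit mass and symmetric about $\{x_1=1\}$. Then $\liminf_{t\to\infty}\rho(t)\|u(t)-\B(t)\|_1>0$.
\end{prop}

\begin{proof}
By uniqueness, $u(t)$ is symmetric about $\{x_1=1\}$ and $\B(t)$ about $\{x_1=0\}$. Hence
\[
\int(u(t)-\B(t))\sin(\xi x_1)\,d\mu=\sin\xi\int u(t)\cos(\xi(x_1-1))\,d\mu.
\]
Take $\xi=c/\rho(t)$ with $c$ small. Since $u(t)\lesssim H_{\rho(t)}$, the last integral is at least $1/2$ for large $t$.
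\end{proof}

The passage to subsequences in Theorem~\ref{thm:cones} cannot be avoided.

\begin{exm}
Let $n\ge2$ and $g=dr^2+\psi(r)^2g_{\mathbb S^{n-1}}$, with pole $o$. Here $\psi$ is smooth, concave and increasing, $\psi(r)=r$ near $0$, and $\psi(r)=o(r)$ at infinity. Then $\Ric\ge0$, and every tangent cone at infinity is a weighted half-line.

Let $\psi$ be a smoothed piecewise linear function whose slopes tend to $0$, and whose corners tend to infinity, fast enough. Then $\psi(\lambda r)/\psi(r)$ tends to $1$ along one sequence of radii and to $\lambda$ along another. The two cones carry the measures $k\lambda^{k-1}d\lambda$ with $k=1$ and $k=n$. On such a half-line, \eqref{inteq} is the radial equation in $\R^k$. So every nonzero solution on $M$ has the one-dimensional Barenblatt profile along one sequence of times, and the $n$-dimensional profile along another.
\end{exm}

\section{A Priori Estimates}\label{S4}

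In Sections~\ref{S4}--\ref{S7} all data belong to $L^1\cap L^\infty$. We begin with a form of Kato's inequality that retains the effect of the jumps.

Let $\Omega$ be a ball or the whole of $X$. A \emph{barrier} is a bounded function $\varphi\ge0$ on $[t_0,t_1]\times X$ that is Lipschitz in time with values in $L^1(\Omega)$. We also require $\varphi^m(t)$ to lie in the $L^2$-domain of $L$, up to an additive constant if $\Omega$ is a ball, with $L\varphi^m$ bounded.

\begin{lem}\label{lem:comp}
Let $u$ be a solution, $\varphi$ a barrier, and $\zeta=\pm(u^m-\varphi^m)$. Assume that $\zeta(t_0)\le0$ in $\Omega$. If $\Omega$ is a ball, assume also that $\zeta\le0$ in a fixed annulus around its boundary. Suppose that, almost everywhere on $\{x\in\Omega,\ \zeta>0\}$,
\begin{equation}\label{barrier}
\pm(\varphi_t+L\varphi^m)(x)\ge\int_{X\setminus\Omega}\zeta_+(y)J(x,y)\,d\mu(y)-\int_X\zeta_-(y)J(x,y)\,d\mu(y).
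\end{equation}
Then $\zeta\le0$ in $[t_0,t_1]\times\Omega$.
\end{lem}

\begin{proof}
Let $\psi=\min\{j\zeta_+,1\}\mathbf 1_\Omega$. If $\Omega$ is a ball, $\mathbf 1_\Omega$ can be replaced here by a Lipschitz function with compact support. In both cases $\psi$ is bounded, integrable and of finite energy. By Proposition~\ref{prop:sol}(iii),
\[
\pm\int(u-\varphi)_t\,\psi\,d\mu=-\E(\zeta,\psi)\mp\int(\varphi_t+L\varphi^m)\,\psi\,d\mu.
\]
Write $\zeta=\zeta_+\mathbf 1_\Omega+\zeta_+\mathbf 1_{X\setminus\Omega}-\zeta_-$. The first term contributes a nonnegative amount to $\E(\zeta,\psi)$. The other two vanish where $\psi>0$, and for such a function $f$ one has $\E(f,\psi)=-\iint\psi(x)f(y)J\,d\mu\,d\mu$. By \eqref{barrier}, the right-hand side above is therefore nonpositive. Letting $j\to\infty$ shows that $\int_\Omega(\pm(u-\varphi))_+\,d\mu$ is nonincreasing.
\end{proof}

\begin{lem}\label{lem:smooth}
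If $\int u_0\,d\mu\le1$, then $t\,u(t,x)^{m-1}\lesssim\rho_x(t)^\sigma$. Equivalently, $u(t,x)\lesssim1/V(x,\rho_x(t))$.
\end{lem}

\begin{proof}
Fix $\delta>0$ and a time $t$ as in Proposition~\ref{prop:sol}(iii). Put $r_x=\max\{\rho_x(t),\delta\}$ and $\omega(x)=(r_x^\sigma/t)^{1/(m-1)}$. Then $1/V(x,r_x)\le\omega(x)$ and $r_y\lesssim r_x+d(x,y)$, and $K=\|u(t)/\omega\|_\infty$ is finite. For a.e.\ $x$ and all rational $h>0$,
\[
u^m(x)\le P_hu^m(x)+\frac1{(m-1)t}\int_0^hP_{h'}u(x)\,dh'.
\]
Take $h\asymp r_x^\sigma$. Lemma~\ref{lem:ker}(ii) gives
\[
q_h(x,y)\,u^{m-1}(y)\lesssim\frac{K^{m-1}h}{t\,V(x,r_x)}\lesssim K^{m-1}\omega(x)^m,
\]
and this bounds the first term because the mass is at most $1$. Splitting at distance $r_x$ from $x$, we also get $P_{h'}u(x)\lesssim(K+1)\omega(x)$ for $h'\le h$. Thus $K^m\lesssim K^{m-1}+K+1$, and so $K\lesssim1$. Let $\delta\to0$, and use continuity in $L^1$ to reach every $t$.
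\end{proof}

By \eqref{scaling}, data of unit mass below $AH_R$ can be reduced to the normalization
\begin{equation}\label{norm}
V(1)=1,\qquad\int u_0\,d\mu=1,\qquad0\le u_0\le AH_1.
\end{equation}
In this case we write
\[
\bar\rho(t):=\rho(\max\{t,1\}),\qquad U(t,x):=H_{\bar\rho(t)}(x).
\]

\begin{prop}\label{prop:GHP}
Under \eqref{norm}, $u\lesssim U$ for $t\ge0$ and $u\gtrsim U$ for $t\ge1/2$. Moreover, there is $K_1\lesssim1$ such that
\begin{equation}\label{um}
\int_{B_{K_1\bar\rho(t)}(o)}u^m(t)\,d\mu\asymp\int_Xu^m(t)\,d\mu\asymp V(\bar\rho(t))^{1-m}\qquad\text{for }t\ge0.
\end{equation}
\end{prop}

\begin{proof}
\emph{Upper bound.} Choose $A'\lesssim1$ with $u_0\le A'Q_1$. If $\lambda$ is large, Lemma~\ref{lem:ker}(iii) shows that $A'(1+\lambda t)Q_1$ is a supersolution on $[0,1/\lambda]$. Hence $u\le2A'Q_1$ on that interval.

For $t\ge1/\lambda$, let $r=\rho(\lambda t)$ and $\varphi=\Lambda Q_r$, where $\Lambda^{m-1}=c_0\lambda$. By \eqref{rho}, $t\dot r/r\ge\beta$ for a.e.\ $t$. So for $|x|\ge K_0r$,
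\[
\varphi_t+L\varphi^m\ge(s\beta-Cc_0)\,\varphi/t\ge0,
\]
once $c_0$ is fixed small. For $|x|\le K_0r$, Lemma~\ref{lem:smooth} and \eqref{rhoy} give
\[
u^{m-1}\lesssim\lambda^{-\sigma\beta}r^\sigma/t=\lambda^{1-\sigma\beta}V(r)^{1-m},
\]
whereas $\varphi^{m-1}\gtrsim\lambda V(r)^{1-m}$. Fix $\lambda$ so large that $u\le\varphi$ in this region and $\Lambda\ge2A'$. Lemma~\ref{lem:comp} with $\Omega=X$ then gives $u\le\varphi\lesssim U$.

It follows that at least half of the mass lies in $B_{K_1\bar\rho(t)}(o)$ for some $K_1\lesssim1$. H\"older's inequality then yields \eqref{um}.

\emph{Lower bound.} Fix $t\ge1/2$ and let $r=\bar\rho(t)$, so that $T(r)\asymp t$. On $[t/2,t]$ consider $\varphi(\tau)=\delta(2\tau/t-1)Q_r$ with $0<\delta<1$. Then $\varphi_\tau+L\varphi^m\lesssim\delta Q_r/t$. For $|y|\le K_1r$ and every $x$ we have $J(x,y)\gtrsim r^{-\sigma}Q_r(x)$. By \eqref{um},
\[
\int(u^m-\varphi^m)_+(y)J(x,y)\,d\mu(y)\ge(c-C\delta^m)\,Q_r(x)/t.
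\]
For small $\delta$, \eqref{barrier} holds with the minus sign. Hence $u(t)\ge\delta Q_r$.
\end{proof}

\section{Regularity and Tails of Solutions}\label{S5}

\begin{lem}\label{lem:holder}
Let $u$ be a solution, $t,\kappa>0$, $K\ge2$ and $\ell^\sigma=t\kappa^{m-1}$. Suppose that for all $\tau\in[t/2,t]$
\[
\frac\kappa K\le u(\tau)\le K\kappa\ \text{ in }B_\ell(x_0),\qquad\int_{X\setminus B_\ell(x_0)}u^m(\tau,y)J(x_0,y)\,d\mu(y)\le\frac{K\kappa}t.
\]
Then, for $0<r\le1$, the essential oscillation of $u$ on $[t-r^\sigma t/2,\,t]\times B_{r\ell}(x_0)$ is at most $C\kappa r^\gamma$. The constants $C,\gamma>0$ depend only on $N,s,m,K$.
\end{lem}

\begin{proof}
By scaling we may take $t=\ell=\kappa=1$. In this proof balls are centered at $x_0$ and constants may depend on $K$. Let $w=u^m$. For small parameters $\delta,\lambda,\gamma$, set $r_j=\lambda^j$ and $\mathcal C_j=[1-\delta r_j^\sigma,1]\times B_{r_j}$.

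We construct nested intervals $I_j=[a_j,b_j]$ with $w\in I_j$ on $\mathcal C_j$. We start from $I_0=I_1=[K^{-m},K^m]$, and we require the lengths to be $\omega_j=\lambda^{(j-1)\gamma}\omega_1$ for $j\ge1$. This will prove the lemma.

Suppose $I_0,\dots,I_j$ are given, with $j\ge1$. Write $r=r_j$, $\omega=\omega_j$, $\tau_0=1-\delta r^\sigma$ and $\Omega=B_{3r/4}$. For $x\in\Omega$ and $\tau_0\le\tau\le1$, summing over the annuli $B_{r_i}\setminus B_{r_{i+1}}$ and the exterior of $B_1$ gives
\[
\int_{X\setminus B_r}\operatorname{dist}(w,I_j)\,J(x,y)\,d\mu(y)\le\epsilon\,\omega r^{-\sigma},\qquad
\epsilon:=C\lambda^\sigma+C\sum_{k\ge1}(\lambda^{-k\gamma}-1)\lambda^{(k-1)\sigma}.
\]
We can make $\epsilon$ as small as we wish by choosing first $\lambda$ and then $\gamma$.

Let $f(\tau)$ be the proportion of $B_{r/4}$ on which $w(\tau)\ge a_j+\omega/2$. Assume first that $f$ has mean at least $1/2$ on the first half of $[\tau_0,1]$. Let $\chi$ be a cutoff of $B_{r/4}$, and define $\varphi$ by
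\[
\varphi^m(\tau,x)=a_j+c_1\omega r^{-\sigma}\Big(\chi(x)\int_{\tau_0}^\tau f\,d\tau'-\frac{\tau-\tau_0}8\Big).
\]
For small $c_1$ we have $K^{-m}/2\le\varphi^m\le a_j+\omega/4$. Also $\varphi^m\le a_j$ outside $B_{r/2}$ and at time $\tau_0$. For $x\in\Omega$, \eqref{Lbound} and Lemma~\ref{lem:ker}(i) give
\begin{gather*}
\varphi_\tau+L\varphi^m\le c_1\omega r^{-\sigma}(Cf-c+C\delta),\\
\int_X(w-\varphi^m)_+J\,d\mu\ge cf\omega r^{-\sigma},\qquad
\int_{X\setminus\Omega}(\varphi^m-w)_+J\,d\mu\le\epsilon\,\omega r^{-\sigma}.
\end{gather*}
Choose $c_1$, then $\delta$, then $\epsilon$ small. Then \eqref{barrier} holds with the minus sign. Hence $w\ge a_j+c_1\delta\omega/8$ in $B_{r/4}$ during the second half of $[\tau_0,1]$.

This set contains $\mathcal C_{j+1}$ if $\lambda$ is small. If also $\lambda^\gamma\ge1-c_1\delta/8$, we can take $I_{j+1}=[b_j-\lambda^\gamma\omega,b_j]$. If the mean of $f$ is less than $1/2$, we replace $f$ by $1-f$ and lower $b_j$ with the symmetric barrier.
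\end{proof}

Assume \eqref{norm} and let $t\ge1$. Define
\[
\ell(t,x):=\big(t\,U(t,x)^{m-1}\big)^{1/\sigma},
\]
and note that $\ell(t,x)\lesssim\rho(t)$. Lemma~\ref{lem:holder} applies with $\kappa=U(t,x)$. Indeed, the pointwise bounds come from Proposition~\ref{prop:GHP}. To bound the integral, put $D=(\rho(t)+|x|)/2$. In $B_D(x)$ we have $u\lesssim\kappa$. Outside $B_D(x)$ we have $J(x,\cdot)\lesssim\kappa\rho(t)^{-\sigma}$, and we use \eqref{um}. Thus $u$ is continuous on $[1,\infty)\times X$, and
\begin{equation}\label{holder}
|u(t,y)-u(t,x)|\lesssim U(t,x)\Big(\frac{d(x,y)}{\ell(t,x)}\Big)^\gamma\qquad\text{if }d(x,y)\le\ell(t,x).
\end{equation}

Far from $o$, the solution is produced by single jumps from the central region.

\begin{lem}\label{lem:tail}
Assume \eqref{norm} and let $I(t)=\int_0^t\int_Xu^m\,d\mu\,d\tau$. For every $\delta>0$ there is $K=K(N,s,m,A,\delta)$ such that
\[
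|u(t,x)-I(t)J(o,x)|\le\delta\,U(t,x)\qquad\text{if }t\ge K\text{ and }|x|\ge K\rho(t).
\]
\end{lem}

\begin{proof}
Fix a small $\kappa>0$; throughout, $K$ is large in terms of $\kappa$. Let $t\ge K$ and $D=|x_0|\ge K\rho(t)$. Write $\rho=\rho(t)$, $U=U(t,x_0)$ and $J_0=J(o,x_0)$, so that $U\asymp\rho^\sigma J_0$. By \eqref{um} and \eqref{rhoint},
\[
I'(\tau)J_0\gtrsim U/t,\qquad I(\tau)J_0\lesssim U\qquad\text{for }\tau\le t.
\]

Let $\Omega=B_{2\kappa D}(x_0)$. By Proposition~\ref{prop:GHP}, all but a fraction $\kappa$ of $\int u^m(\tau)\,d\mu$ comes from $B_{\kappa D}(o)$. So Lemma~\ref{lem:ker}(i) gives
\begin{equation}\label{source}
\int_{B_{D/2}(o)}u^m(\tau,y)J(x,y)\,d\mu(y)=(1+O(\kappa))\,I'(\tau)J_0\qquad\text{for }x\in\Omega,\ \tau\le t.
\end{equation}
Outside $B_{D/2}(o)$ we have $u(\tau)\le C_0U$ for $\tau\le t$, and $u_0\le C\rho^{-\sigma}U\le\kappa U$.

Let $\chi$ be a cutoff of $B_{\kappa D/2}(x_0)$, and set
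\[
\varphi_-=(1-C_1\kappa)I(\tau)J_0\,\chi^2,\qquad
\varphi_+=(1+C_1\kappa)I(\tau)J_0+\kappa U+C_0U(1-\chi)^2.
\]
By the chain rule and \eqref{Lbound},
\[
|L\varphi_\pm^m|\lesssim\frac{U^m}{(\kappa D)^\sigma}\lesssim\Big(\frac\rho{\kappa D}\Big)^\sigma\frac Ut.
\]
Hence $|L\varphi_\pm^m|\le\kappa I'(\tau)J_0$. The function $\varphi_-$ vanishes on $B_{D/2}(o)$, and $\varphi_+\ge u$ outside $B_{D/2}(o)\cup B_{\kappa D}(x_0)$. By \eqref{source}, both barriers satisfy \eqref{barrier} on $[0,t]$ for a suitable $C_1\lesssim1$. Thus $\varphi_-\le u\le\varphi_+$ in $\Omega$. At $(t,x_0)$ this gives $|u-I(t)J_0|\lesssim\kappa U$.
\end{proof}

Since $\ell\lesssim\rho$ and $|\nabla J(o,x)|\lesssim J(o,x)/|x|$, it follows that for each fixed $\lambda>0$
\begin{equation}\label{flat}
\sup_{d(x,y)\le\lambda\ell(t,x)}\frac{|u(t,y)-u(t,x)|}{U(t,x)}\longrightarrow0\qquad\text{as }\min\Big\{t,\frac{|x|}{\rho(t)}\Big\}\to\infty.
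\end{equation}
The convergence is uniform over all spaces and data satisfying \eqref{norm}.

\section{Estimates on the Potential of the Difference of Two Solutions}\label{S6}

In this section and the next, $u$ and $v$ are two solutions whose data satisfy \eqref{norm}. We put
\[
z=u-v,\qquad z_0=u_0-v_0,\qquad w=u^m-v^m.
\]
In general we let $\eta=\eta_s$. If both data vanish outside $B_1(o)$, we may instead take $\eta(r)=1/r$. Define
\[
\eps(t):=\frac1t\int_0^t\eta(\bar\rho(\tau))\,d\tau,\qquad\Gamma(r):=\frac{\eta(r)\,r^\sigma}{V(r)}.
\]
Then $\eta$ and $\eps$ are nonincreasing, while $r\eta(r)$ and $t\eps(t)$ are nondecreasing. Also $\eps(t)\ge\eta(\bar\rho(t))$, and $\eps=1$ on $(0,1]$.

Let $r\ge1$. The lower bound in \eqref{vol} gives
\begin{equation}\label{Gamma}
\sup_{\lambda\ge r}\Gamma(\lambda)+\int_r^\infty\Gamma(\lambda)\,\frac{d\lambda}\lambda\lesssim\Gamma(r),\qquad\Gamma(\infty)=0.
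\end{equation}
From \eqref{norm} we get $|z_0|\lesssim\eta(r)H_r$ on $\{|y|\ge r/2\}$, and $\int|z_0|\min\{1,|y|/r\}\,d\mu\lesssim\eta(r)$. Since $\int z_0\,d\mu=0$, it follows that
\begin{equation}\label{cancel}
\Big|\int z_0\psi\,d\mu\Big|\lesssim\eta(r)\qquad\text{whenever }|\psi(y)-\psi(o)|\le\min\{1,|y|/r\}.
\end{equation}

Because of this cancellation, $z_0$ has a potential even when $X$ has no Green function.

\begin{lem}\label{lem:Y0}
Let $r\ge1$.
\begin{enumerate}
\item[(i)] $|P_hz_0(x)|\lesssim\eta(r)H_r(x)$ if $h=r^\sigma$, and also if $h\lesssim r^\sigma$ and $|x|\ge r$.
\item[(ii)] The integral $Y_0:=\int_0^\infty P_hz_0\,dh$ converges, and $|Y_0(x)|\lesssim\Gamma(\max\{1,|x|\})$.
\item[(iii)] If $\psi$ vanishes outside $B_r(o)$ and $|\psi|+r|\nabla\psi|\le1$, then $|\int\psi Y_0\,d\mu|\lesssim r^\sigma\eta(r)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose $|x|\ge r$. On $B'=B_{|x|/2}(x)$ we have $|z_0|\lesssim\eta(r)H_r(x)$, which bounds the contribution of $B'$. For the rest, Lemma~\ref{lem:ker}(ii) allows us to apply \eqref{cancel} to $c\,q_h(x,\cdot)\mathbf 1_{X\setminus B'}/H_r(x)$. If $|x|<r$ and $h=r^\sigma$, we apply \eqref{cancel} to $cV(r)q_h(x,\cdot)$.

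(ii) Split the integral at $h=\max\{1,|x|\}^\sigma$, and use (i), \eqref{Gamma} and $\|z_0\|_\infty\lesssim1$.

(iii) By (G2) and subordination, $|P_h\psi|\le1$ and $|\nabla P_h\psi|\le1/r$. So \eqref{cancel} gives $|\int\psi P_hz_0\,d\mu|\lesssim\eta(r)$, which we use for $h\le r^\sigma$. For $h=\lambda^\sigma\ge r^\sigma$, part (i) gives the bound $CV(r)\eta(\lambda)/V(\lambda)$. Now integrate in $h$ and use \eqref{Gamma}.
\end{proof}

Set
\[
Y(t):=Y_0-\int_0^tw\,d\tau.
\]
This function is bounded and tends to $0$ at spatial infinity, locally uniformly in $t$. By \eqref{inteq},
\begin{equation}\label{LY}
Y(t)-P_hY(t)=\int_0^hP_{h'}z(t)\,dh'\qquad\text{for all }h>0.
\end{equation}
In particular $Y(1)$ has a continuous representative, and so $Y$ is continuous on $[1,\infty)\times X$.

\begin{prop}\label{prop:pot}
For $t\ge1$ one has $\|Y(t)\|_\infty\lesssim\eps(t)\,\rho(t)^\sigma/V(\rho(t))$.
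\end{prop}

\begin{proof}
For bounded continuous functions $f$ and $g$, we write $Lf=g$ if $f-P_hf=\int_0^hP_{h'}g\,dh'$ for all $h$. Then $Lf\ge0$ at every global maximum point of $f$. This notion applies to constants, to cutoffs and to $Y(t)$.

Let $a=mv^{m-1}$ and $\mathcal L=\partial_t+aL$. Define
\[
S(t):=\int_t^{t+1}v^m\,d\tau,
\]
so that $S(t)\asymp U(t)^m$ for $t\ge1$. We have $LY=u-v$ and $LS=v(t)-v(t+1)$. By convexity,
\[
\mathcal LY=-(u^m-v^m)+a(u-v)\le0,\qquad
\mathcal LS=v^m(t+1)-v^m(t)-a\,(v(t+1)-v(t))\ge0.
\]

Fix $t_*\ge1$. For each $j\ge1$ with $r_j:=2^j\le\rho(t_*)$, let $T_j=T(r_j)$ and let $\chi_j$ be a cutoff of $B_{r_j}(o)$. By Lemma~\ref{lem:Y0}(ii), and since $|w|\lesssim H_1^m$ for $\tau\le1$,
\begin{equation}\label{Y1}
Y(1)\le C_0\Big(S(1)+\sum_j\Gamma(r_j)\chi_j+\Gamma(\rho(t_*))\Big).
\end{equation}

By \eqref{Lbound} and Lemma~\ref{lem:ker}(i), $|L\chi_j|\lesssim r_j^{-\sigma}V(r_j)H_{r_j}$. So, for $1\le t\le T_j$,
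\[
a\,\Gamma(r_j)|L\chi_j|\lesssim U^{m-1}\eta(r_j)H_{r_j}\lesssim\eta(r_j)\Big(\frac{r_j}{\rho(t)}\Big)^\sigma S.
\]
Therefore, if $C_1$ is large enough, the function
\[
\Phi_j(t):=\Gamma(r_j)\chi_j+C_1\,\eta(r_j)\,r_j^\sigma\Big(\int_1^t\rho(\tau)^{-\sigma}d\tau\Big)S(t)
\]
satisfies $\mathcal L\Phi_j\ge0$ on $[1,T_j]$.

At time $T_j$ we have $S\gtrsim V(r_j)^{-m}=r_j^\sigma/(T_jV(r_j))$ on $B_{2r_j}(o)$. Together with \eqref{rhoint}, this gives $\Phi_j(T_j)\le C_2\eta(r_j)T_jS(T_j)$. For $t>T_j$ we define $\Phi_j(t):=C_2\eta(r_j)T_jS(t)$. Thus $\Phi_j$ is a supersolution apart from one upward jump in time.

Let
\[
G:=Y-C_0\Big(S+\sum_j\Phi_j+\Gamma(\rho(t_*))\Big).
\]
Then $G(1)\le0$ by \eqref{Y1}, and $G<0$ near spatial infinity. Between jumps, $\mathcal LG\le0$. Consider an interval between jumps whose left endpoint $t_0$ satisfies $G(t_0+)\le0$. At a positive maximum of $G-\delta(t-t_0)$ we would have $G_t\ge\delta$ and $LG\ge0$, which is impossible. Proceeding from one interval to the next, we obtain $G\le0$ on $[1,t_*]$. Hence
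\[
Y(t_*)\lesssim\Big(1+\sum_j\eta(r_j)T_j\Big)V(\rho(t_*))^{-m}+\Gamma(\rho(t_*)).
\]
Since $T(r_{j-1})\le2^{-\sigma}T_j$, the bracket is at most $Ct_*\eps(t_*)$. Also $t_*V(\rho(t_*))^{1-m}=\rho(t_*)^\sigma$. This proves the upper bound for $Y$, and the lower bound follows by exchanging $u$ and $v$.
\end{proof}

\section{From Potentials to Relative Errors}\label{S7}

\begin{prop}\label{prop:rel}
In the setting of Section~\ref{S6}, $|u(t,x)-v(t,x)|\lesssim\eps(t)\,U(t,x)$ for all $t>0$.
\end{prop}

\begin{proof}
Fix $t_*$, and let $Z$ be the essential supremum of $|z|/(\eps U)$ on $(0,t_*]\times X$. It is finite by Proposition~\ref{prop:GHP}. We prove that $Z\le C+Z/2$ with $C$ independent of $t_*$. On any bounded time interval the required estimate is immediate from $|z|\lesssim U$.

Write $w=az$, where now
\[
a=m\int_0^1(\lambda u+(1-\lambda)v)^{m-1}d\lambda.
\]
For $\tau\ge1$ we have $a\asymp U^{m-1}$. Moreover, \eqref{holder} and \eqref{flat} hold with $a$ and $U^{m-1}$ in place of $u$ and $U$. Given $2\le t\le t_*$ and $x\in X$, we abbreviate $\rho=\rho(t)$, $\eps=\eps(t)$, $U=U(t,x)$ and $\ell=\ell(t,x)$.

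\medskip
\noindent\emph{Step 1: freezing the coefficient.}
Let $1\le t_0<t$ and $h(\tau)=\int_\tau^ta(\tau',x)\,d\tau'$. Then
\begin{equation}\label{duhamel}
z(t,x)=P_{h(t_0)}z(t_0)(x)-\int_{t_0}^t\!\int_Xk_{h(\tau)}(x,y)\,\big(a(\tau,y)-a(\tau,x)\big)\,z(\tau,y)\,d\mu(y)\,d\tau.
\end{equation}
To see this, differentiate $P_{\delta+h(\tau)}z(\tau)(x)$ in $\tau$, integrate over $[t_0,t]$ and let $\delta\to0$. The limit is justified by the continuity of $z$, by \eqref{holder}, and by the following estimate.

In both cases considered below, $h(\tau)\asymp(t-\tau)U^{m-1}$ on $[t_0,t]$. Put $\kappa=(t-t_0)/t$ and $d=d(x,y)$. By Lemma~\ref{lem:ker}(ii) and \eqref{vol},
\[
U^{m-1}\int_{t_0}^t|k_{h(\tau)}(x,y)|\,d\tau\lesssim\int_0^{\kappa\ell^\sigma}E(x,h^{1/\sigma}+d)\,dh\lesssim\frac{\min\{1,\kappa(\ell/d)^\sigma\}}{V(x,d)}.
\]
Summing over dyadic annuli gives, for every nondecreasing $\omega\ge0$,
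\begin{equation}\label{dini}
U^{m-1}\int_{t_0}^t\!\int_X|k_{h(\tau)}(x,y)|\,\omega\Big(\frac d\ell\Big)d\mu(y)\,d\tau\lesssim\int_0^\infty\omega(\lambda)\min\{1,\kappa\lambda^{-\sigma}\}\,\frac{d\lambda}\lambda.
\end{equation}

\medskip
\noindent\emph{Step 2: the region $|x|\le K\rho$.}
Here $U\asymp_K1/V(\rho)$ and $\ell\asymp_K\rho$. Take $t_0=(1-\kappa)t$ with $\kappa\le1/2$. By \eqref{LY}, $P_hz(t_0)(x)=\int k_h(x,y)Y(t_0,y)\,d\mu(y)$. By Proposition~\ref{prop:pot}, the first term of \eqref{duhamel} is therefore at most $C_K\kappa^{-1}\eps U$ in absolute value.

On $[t_0,t]\times X$ we have
\[
|z|\lesssim_KZ\eps U,\qquad|a(\tau,y)-a(\tau,x)|\lesssim_KU^{m-1}\min\{1,d/\ell\}^\gamma.
\]
With $\omega(\lambda)=\min\{1,\lambda\}^\gamma$, the right-hand side of \eqref{dini} tends to $0$ as $\kappa\to0$. So, for all $K,\delta>0$,
\begin{equation}\label{core}
|z(t,x)|\le(C_{K,\delta}+\delta Z)\,\eps U\qquad\text{if }|x|\le K\rho.
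\end{equation}
The integral of $|z(t)|$ over $\{|x|>K\rho\}$ is at most $CK^{-\sigma}Z\eps$. Choosing $K$ large, we deduce that for every $\delta>0$
\begin{equation}\label{L1}
\|z(\tau)\|_1\le(C_\delta+\delta Z)\,\eps(\tau)\qquad\text{for }\tau\le t_*.
\end{equation}

\medskip
\noindent\emph{Step 3: the region $|x|\ge K\rho$.}
Let $\theta\in(0,1/2)$, $K\ge8$ and $t\ge K/\theta$. Take $t_0=\theta t$. Since $U(\tau,x)\lesssim U$ for $\tau\le t$, the relation $h(\tau)\asymp(t-\tau)U^{m-1}$ holds with constants independent of $\theta$. In particular, $h_0:=h(t_0)\asymp tU^{m-1}\lesssim\rho^\sigma$. Let $B'=B_{|x|/4}(x)$. By Lemma~\ref{lem:ker}(ii),
\begin{equation}\label{kfar}
|k_h(x,y)|+\rho\,|\nabla_yk_h(x,y)|\lesssim\rho^{-\sigma}U\qquad\text{for }y\notin B',\ h>0.
\end{equation}

We begin with the first term of \eqref{duhamel}. Let $W=\int_0^{t_0}w\,d\tau=Y_0-Y(t_0)$, and let $\chi$ be a cutoff of $B_\rho(o)$. By \eqref{inteq},
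\[
P_{h_0}z(t_0)(x)=P_{h_0}z_0(x)-\int k_{h_0}\,\chi\,(Y_0-Y(t_0))\,d\mu-\int k_{h_0}\,(1-\chi)\,W\,d\mu.
\]
By Lemma~\ref{lem:Y0}(i) and (iii), Proposition~\ref{prop:pot} and \eqref{kfar}, the first two terms on the right are bounded by $C_\theta\,\eps U$.

For $|y|\ge\rho$ and $\tau\le t$ we have $U(\tau,y)\lesssim(\bar\rho(\tau)/\rho)^\sigma U(t,y)$. Using $\tau\eps(\tau)\le t\eps$ and \eqref{rho}, we get
\[
|W(y)|\lesssim Z\,U(t,y)^m\int_0^{t_0}\eps(\tau)\Big(\frac{\bar\rho(\tau)}\rho\Big)^\sigma d\tau\lesssim\theta^{\sigma\beta}Z\,t\eps\,U(t,y)^m.
\]
On $B'$ we use $U(t,y)\asymp U$ and $\int|k_{h_0}|\,d\mu\lesssim1/h_0$. Outside $B'$ we use \eqref{kfar} and $t\int U(t,y)^m\,d\mu\lesssim\rho^\sigma$. Altogether,
\[
|P_{h_0}z(t_0)(x)|\le(C_\theta+C\theta^{\sigma\beta}Z)\,\eps U.
\]
Fix $\theta$ so that $C\theta^{\sigma\beta}\le1/6$.

We turn to the second term of \eqref{duhamel}. For $\tau\in[t_0,t]$ we have $\eps(\tau)\le\eps/\theta$, $U(\tau,\cdot)\asymp_\theta U(t,\cdot)$ and $a\lesssim_\theta\rho^\sigma/t$. By \eqref{kfar} and \eqref{L1}, the contribution of $X\setminus B'$ is at most
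\[
C_\theta\,\frac Ut\int_{t_0}^t\|z(\tau)\|_1\,d\tau\le C_\theta(C_\delta+\delta Z)\,\eps U.
\]
Fix $\delta$ so that $C_\theta\delta\le1/6$.

On $B'$ we have $|z|\lesssim_\theta Z\eps U$. Let
\[
\omega(\lambda):=U^{1-m}\sup\big\{|a(\tau,y)-a(\tau,x)|:\ \tau\in[t_0,t],\ y\in B',\ d(x,y)\le\lambda\ell\big\}.
\]
By \eqref{holder}, $\omega(\lambda)\lesssim_\theta\min\{1,\lambda\}^\gamma$. By \eqref{flat}, for each $\lambda$ we have $\omega(\lambda)\to0$ as $K\to\infty$, uniformly in $(t,x)$. By \eqref{dini} and dominated convergence, we can fix $K$ so that $B'$ contributes at most $Z\eps U/6$.

Hence $|z(t,x)|\le(C+Z/2)\eps U$ for $t\ge K/\theta$ and $|x|\ge K\rho$. Combining this with \eqref{core}, for this $K$ and $\delta=1/2$, we obtain $Z\le C+Z/2$.
\end{proof}

\section{Proof of the Main Results}\label{S8}

We first remove the normalization. The function $r^\sigma\eta_s(r)$ is nondecreasing, so \eqref{rhoint} gives $\eps(t)\lesssim\eta_s(\rho(t))$ for $t\ge1$. Let $u_0,v_0\le AH_R$ have unit mass. By \eqref{scaling} and Proposition~\ref{prop:rel},
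\begin{equation}\label{merge1}
|u(t)-v(t)|\lesssim\eta_s(\rho(t)/R)\,H_{\rho(t)}\qquad\text{for }t\ge T(R).
\end{equation}
If both data also vanish outside $B_R(o)$, then
\begin{equation}\label{merge2}
|u(t)-v(t)|\lesssim\eps_R(t)\,H_{\rho(t)}\qquad\text{for }t\ge T(R).
\end{equation}
Note that $\eps_R(t)\lesssim\eta_s(\rho(t)/R)$ in this range.

\begin{proof}[Proof of Theorem~\ref{thm:fund}]
Suppose two functions have the stated properties. Apply \eqref{merge1} to their values at time $\tau$, with $R=\rho(\tau)$, and let $\tau\to0$. This proves uniqueness.

Let $v^R$ be the solution with datum $\mathbf 1_{B_R(o)}/V(R)$. By \eqref{merge2}, $|v^R(t)-v^{R/2}(t)|\lesssim\eps_R(t)H_{\rho(t)}$. For $t\ge T(R)$,
\[
\sum_{j\ge0}\eps_{2^{-j}R}(t)\lesssim\eps_R(t)+\frac1t\int_0^{T(R)}\log\frac R{\rho(\tau)}\,d\tau\lesssim\eps_R(t),
\]
by \eqref{rho} and because $t\eps_R(t)\ge T(R)$. So $v^{2^{-j}R}$ converges to a function $\B$ with
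\begin{equation}\label{vR}
|v^R(t)-\B(t)|\lesssim\eps_R(t)\,H_{\rho(t)}\qquad\text{for }t\ge T(R).
\end{equation}
The convergence holds in $L^1$ and locally uniformly. Hence $\B$ is continuous and is a solution of unit mass after every positive time. Proposition~\ref{prop:GHP} gives \eqref{LiYau}. By uniqueness, $\B$ does not depend on $R$.

Finally, apply Lemma~\ref{lem:tail} to $v^R$ and let $R\to0$. The integrals $I(t)$ converge, since $\int(v^R)^m(\tau)\,d\mu\lesssim\rho(\tau)^\sigma/\tau$ is integrable near $0$. Their limit is comparable to $\rho(t)^\sigma$, and \eqref{taillaw} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attr}]
For (ii) and (iii), compare $u$ with $v^R$ by \eqref{merge1} or \eqref{merge2}, and then use \eqref{vR} and \eqref{LiYau}. The last assertion in (iii) follows from the last inequality in \eqref{rho}.

Convergence in $L^1$ in (i) follows from (iii), by density and $L^1$-contraction. It remains to prove uniform convergence on $B_{K\rho(t)}(o)$. In the rest of this proof constants may depend on $u_0$ and $K$.

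The solution $u$ lies above a nonzero solution with bounded, compactly supported datum. Hence $u(t)\gtrsim H_{\rho(t)}$ for large $t$. By Lemma~\ref{lem:smooth}, $u^{m-1}(t,y)\lesssim(\rho(t)+|y|)^\sigma/t$. So, for $|x_0|\le K\rho(t)$ and $\tau\in[t/2,t]$,
\[
u^{m-1}(\tau,y)\,J(x_0,y)\lesssim\frac1{tV(\rho(t))}\qquad\text{if }d(x_0,y)\ge\rho(t).
\]
Thus the hypotheses of Lemma~\ref{lem:holder} hold with $\kappa=1/V(\rho(t))$ and $\ell=\rho(t)$. They hold for $\B$, and uniformly for the bounded monotone approximations of $u$.

It follows that $V(\rho(t))\,(u(t)-\B(t))$ is uniformly H\"older continuous on $B_{K\rho(t)}(o)$ for the distance $d/\rho(t)$. Its $L^1$-norm for the measure $\mu/V(\rho(t))$ tends to $0$. By \eqref{vol}, it tends to $0$ uniformly, and \eqref{LiYau} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
The volumes of the balls centered at the base points converge, and so do the functions $\rho$. By \eqref{LiYau} and Lemma~\ref{lem:holder}, the functions $\B^{X_j}$ are locally bounded and equicontinuous for $t>0$, and their tails are uniformly integrable. A subsequence therefore converges locally uniformly to a function $f$ on $(0,\infty)\times X_\infty$. This function has unit mass and satisfies \eqref{LiYau}.

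Fix $0<\tau<t$ and let $W_j=\int_\tau^t(\B^{X_j})^m\,d\tau'$. By \eqref{inteq},
\[
W_j-P^j_hW_j=\int_0^hP^j_{h'}\big(\B^{X_j}(\tau)-\B^{X_j}(t)\big)\,dh'\qquad\text{for all }h>0.
\]
By (G4), (G2) and subordination, $q^j_h\to q_h$ locally uniformly. So the identity passes to the limit, and it says that $f(\tau+\cdot)$ satisfies \eqref{inteq}. By Proposition~\ref{prop:sol}(ii), $f(\tau+\cdot)$ is a solution. Theorem~\ref{thm:fund} then gives $f=\B^{X_\infty}$, and the whole sequence converges.

By \eqref{scaling}, the fundamental solution of $(X,d/r_j,\mu/V(r_j),o)$ is $V(r_j)\B(T(r_j)t,x)$. The second assertion now follows from the first and from Theorem~\ref{thm:attr}(i).
\end{proof}

From now on $X=M$. Objects on $\R^n$ carry the superscript $0$, and radial functions on $\R^n$ are transplanted to $M$ by composition with $|\cdot|$.

\begin{lem}\label{lem:sub}
Let $\mm,\tau>0$ and $b(t,x)=\mathsf B_\mm(t,|x|)$. Let $u^\tau$ be the solution on $[\tau,\infty)\times M$ with $u^\tau(\tau)=b(\tau)$. Then $u^\tau\ge b$.
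\end{lem}

\begin{proof}
Let $f\ge0$ be bounded, integrable, radial and nonincreasing on $\R^n$. Then $e^{t\Delta^0}f$ is also radial and nonincreasing. By the Laplacian comparison theorem, its transplant is a subsolution of the heat equation on $M$, as in \cite{CY}. The maximum principle and subordination give
\[
P_h\big(f(|\cdot|)\big)\ge(P^0_hf)(|\cdot|).
\]
By Bishop's comparison of area elements, transplantation does not increase $L^1$-norms.

Let $\zeta=b^m-(u^\tau)^m$. Since $P_h$ preserves order and mass, $\int_{\{\zeta>0\}}(\zeta-P_h\zeta)\,d\mu\ge0$. Taking $f=\mathsf B_\mm^m(t)$, we obtain
\[
0\le\int_{\{\zeta>0\}}\Big(\frac{f-P_h^0f}h(|\cdot|)-\frac{(u^\tau)^m-P_h(u^\tau)^m}h\Big)d\mu.
\]
For a.e.\ $t$, Proposition~\ref{prop:sol}(iii) on $\R^n$ and on $M$ allows us to let $h\to0$. This gives $\int_{\{\zeta>0\}}(b-u^\tau)_t\,d\mu\le0$. So $\int(b-u^\tau)_+\,d\mu$ is nonincreasing, and therefore zero.
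\end{proof}

Let $\mm(\tau)=\int_Mb(\tau)\,d\mu$, and suppose that $b(\tau)/\mm(\tau)\le AH_{\rho(\tau)}$. We apply \eqref{merge1} to the data $b(\tau)/\mm(\tau)$ and $\B(\tau)$. Together with $L^1$-contraction and \eqref{rho}, this gives
\begin{equation}\label{utau}
\|u^\tau(t)-\B(t)\|_1\le|\mm(\tau)-1|+C\eta_s\big((t/\tau)^\beta\big)\qquad\text{for }t\ge2\tau.
\end{equation}
We shall also use \eqref{LiYau} on $\R^n$, in the form
\begin{equation}\label{Bbound}
\mathsf B_\mm(t,r)\asymp_\mm\frac{t^{\sigma\beta}}{(t^\beta+r)^{n+\sigma}}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:CY}]
Take $\mm=1$. As $\tau\to0$ we have $\mm(\tau)\to1$ and $\rho(\tau)\asymp\tau^\beta$. By \eqref{Bbound} and $V(r)\le\omega_nr^n$, the constant $A$ in \eqref{utau} stays bounded. Hence $u^\tau(t)\to\B(t)$ in $L^1$, and Lemma~\ref{lem:sub} gives $\B\ge b$.

If $\B(t)=b(t)$, then the positive function $\mathsf B_1(t,|\cdot|)$ has the same integral on $M$ as on $\R^n$. By Bishop's comparison, $V(r)=\omega_nr^n$ for all $r$. So $M$ is isometric to $\R^n$.
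\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Li}]
(i) By the layer cake formula and self-similarity,
\[
1+\mathcal D(t)=\int_0^\infty\frac{V(\lambda t^\beta)}{\nu\omega_n(\lambda t^\beta)^n}\,d\pi(\lambda),
\]
where $\pi$ is a probability measure independent of $t$. By (G1), $\mathcal D$ is nonincreasing and tends to $0$. Comparing masses gives the first inequality in \eqref{deficit}. By Lemma~\ref{lem:sub} and conservation of mass,
\[
\|u^\tau(t)-b(t)\|_1=\mathcal D(\tau)-\mathcal D(t).
\]
Since $V(r)\asymp_\nu r^n$, \eqref{Bbound} shows that \eqref{utau} applies with $A$ depending only on $n,s,m,\nu$. This proves the second inequality in \eqref{deficit}. Taking $\tau=\sqrt t$ and using Theorem~\ref{thm:attr}(i) completes the proof of (i).

(ii) By Theorem~\ref{thm:attr}(ii) we may replace $u$ by $\B$. Assume first that $\nu>0$ and $\mm=1/\nu$. After rescaling, both $\B$ and $b$ are equicontinuous. As in the proof of Theorem~\ref{thm:attr}(i), part (i) then gives
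\begin{equation}\label{inner}
\sup_{|x|\le K\rho(t)}|\B(t,x)/b(t,x)-1|\to0\qquad\text{for every }K.
\end{equation}

In the remaining region we use \eqref{taillaw} on $M$ and on $\R^n$. It suffices to show that
\begin{equation}\label{outer}
\lim_{|x|\to\infty}\frac{\nu J(o,x)}{J^0(|x|)}=1,\qquad
\lim_{t\to\infty}\frac{\int_0^t\int_M\B^m\,d\mu\,d\tau}{\nu\int_0^t\int_{\R^n}\mathsf B_{1/\nu}^m\,dx\,d\tau}=1.
\end{equation}
By \cite[Theorem~2.1]{LTW}, $\nu\,p_\tau(o,x)/p^0_\tau(|x|)\to1$ as $|x|\to\infty$, provided $\tau/|x|^2$ stays in a compact subset of $(0,\infty)$. The first limit follows by dominated convergence, using (G2).

For the second limit, part (i) and the bound $\B+b\lesssim_\nu\tau^{-n\beta}$ give $\int\B^m(\tau)\,d\mu\sim\int b^m(\tau)\,d\mu$ as $\tau\to\infty$. The layer cake formula gives $\int b^m(\tau)\,d\mu\sim\nu\int_{\R^n}\mathsf B^m_{1/\nu}(\tau)\,dx$. Both double integrals in \eqref{outer} are finite and tend to infinity with $t$, so the second limit follows.

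Conversely, suppose that the relative error tends to $0$. Fix a large $t$ and compare \eqref{LiYau} with \eqref{Bbound} as $|x|\to\infty$. This gives $V(r)\ge cr^n$ for large $r$, so $\nu>0$. Then \eqref{inner} at $x=o$ forces $\mm=1/\nu$.

(iii) If $\nu>0$, use \eqref{inner} and Theorem~\ref{thm:attr}(i). If $\nu=0$, then for large $t$
\[
t^{n\beta}u(t,x)\asymp\frac{t^{n\beta}}{V(\rho(t))}=\Big(\frac{\rho(t)^n}{V(\rho(t))}\Big)^{\sigma\beta}\longrightarrow\infty.\qedhere
\]
\end{proof}

\appendix
\section{Proofs of Some Technical Results}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:ker}]
Let $c>0$, $j\in\{0,1,2\}$, $r\ge0$ and $D=r+d>0$. A dyadic decomposition and \eqref{vol} give
\begin{equation}\label{basic}
\int_{r^2}^\infty\frac{e^{-cd^2/\tau}}{V(x,\sqrt\tau)}\,\frac{d\tau}{\tau^{1+s+j/2}}\asymp_cD^{-j}E(x,D),
\end{equation}
the main contribution coming from $\tau\asymp D^2$. With $r=0$, this and (G2) prove (i).

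For (ii), write $q_h=\int_0^\infty p_\tau\,g_h(\tau)\,d\tau$, where $g_h(\tau)=h^{-1/s}g_1(h^{-1/s}\tau)$ is the one-sided stable density. The function $g_1$ is smooth and vanishes to infinite order at $0$, and $g_1+\tau|g_1'|=O(\tau^{-1-s})$ at infinity \cite{Zo}. With $r=h^{1/\sigma}$ we obtain
\[
g_h(\tau)+h|\partial_hg_h(\tau)|\lesssim h\,\tau^{-1-s}\min\{1,\tau/r^2\}^{N+2}.
\]
For $j=0,1$, the integral over $\tau\ge r^2$ is estimated by \eqref{basic}. The integral over $\tau\le r^2$ is at most $Cr^{-j}V(x,r)^{-1}e^{-cd^2/r^2}\lesssim hD^{-j}E(x,D)$. This proves (ii).

For (iii), let $D=r+|x|$. By \eqref{basic}, $Q_r\asymp H_r$ and $D|\nabla Q_r|+D^2|\Delta Q_r|\lesssim Q_r$. The claims on $\partial_rQ_r$ follow from (G2) and the identity
\[
r\partial_rQ_r=\sigma\big(Q_r-p_{r^2}(o,\cdot)\big).
\]
Finally, let $\chi$ be a cutoff of $B_{D/4}(x)$. By the chain rule and \eqref{Lbound}, $|L(\chi Q_r^m)|\lesssim D^{-\sigma}Q_r(x)^m$. By (i),
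\[
|L((1-\chi)Q_r^m)(x)|\lesssim E(x,D)\int Q_r^m\,d\mu.
\]
Both bounds are at most $Cr^{-\sigma}V(r)^{1-m}Q_r(x)=CQ_r(x)/T(r)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sol}]
The semigroup $P_h$ is symmetric, Markovian and conservative. So \cite{CP} applies and gives (i); see also \cite[Section~8]{vCGM}. The solution is the $L^1$-limit of the scheme $u_{k+1}+hLu_{k+1}^m=u_k$. Summing the scheme and using that $L$ is closed gives \eqref{inteq}.

Uniqueness follows from Oleinik's argument. If $u$ and $v$ both satisfy \eqref{inteq}, let $W(t)=\int_0^t(u^m-v^m)\,d\tau$. Then $LW=v-u$, and
\[
0\le\int_0^t\!\int(u-v)(u^m-v^m)\,d\mu\,d\tau=-\tfrac12\E(W(t),W(t))\le0.
\]

For (iii), test the scheme with $u_{k+1}^m$ and with $u_{k+1}^m-u_k^m$. This gives the usual energy estimates, as in \cite{DPQRV}, and in the limit $\partial_tu^{(m+1)/2}\in L^2((\tau,\infty)\times X)$ for every $\tau>0$. So, for a.e.\ $x$, the function $u(\cdot,x)$ is continuous, and it is locally absolutely continuous where it is positive. Since $t^{1/(m-1)}u$ is nondecreasing, $u(\cdot,x)$ is locally absolutely continuous on $(0,\infty)$, with $u_t\ge-u/((m-1)t)$. Conservation of mass then gives $\|u_t(t)\|_1\le2\|u_0\|_1/((m-1)t)$.

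Differentiating \eqref{inteq} and using that $L$ is closed, we get $Lu^m=-u_t$ in $L^1$ for a.e.\ $t$. Lastly, a bounded function $f$ in the $L^1$-domain of $L$ has finite energy, because $h^{-1}\int f(f-P_hf)\,d\mu$ stays bounded as $h\to0$.
\end{proof}

\end{document}
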